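\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\rd}{\mathrm d}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\title{Whitney's embedding theorem for maps \\ inducing a given 2-form, with applications \\ to isotropic and horizontal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the singular points of a smooth map $f:M\to W$ to a symplectic manifold $(W,\omega)$ can be removed by a $C^\infty$-small perturbation which preserves $f^*\omega$. Here $M$ is closed, $\dim M=k$ and $\dim W=2n$, and nothing is assumed about the singularities of $f$. There are three main results.
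\smallskip

\noindent{\bf(a)} If $n\ge N(k)$, for an explicit number $N(k)$, then every $f$ is a $C^\infty$ limit of embeddings $g$ with $g^*\omega=f^*\omega$. Moreover $f\mapsto f^*\omega$ is an open map to the closed 2-forms in the same cohomology class.
\smallskip

\noindent{\bf(b)} In this range, isotropic embeddings are $C^\infty$-dense among all isotropic maps, and real analytic horizontal embeddings are $C^\infty$-dense among all horizontal maps to the Heisenberg group. This solves, in large codimension, the density problem which Givental raised for Lagrangian maps.
\smallskip

\noindent{\bf(c)} The approximation property in (a) fails for $2n\le 2^{\lfloor k/64\rfloor}$ when $k\ge128$. So, unlike Whitney's bound, $N(k)$ must grow at least exponentially.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper concerns general position for smooth maps to a symplectic manifold $(W,\omega)$, when the pullback of $\omega$ is prescribed. The most familiar case is that of {\it isotropic maps}, for which the pullback is zero.

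Whitney \cite{Whit} proved that a smooth map from a closed $k$-manifold to a manifold of dimension greater than $2k$ is a $C^\infty$ limit of embeddings. Once $f^*\omega$ is prescribed, the perturbation has to solve a nonlinear partial differential equation. Its linearization degenerates at the very points that one wants to remove, and the usual transversality theorems do not apply.

Gromov \cite[\S3.4.2]{Grom} proved $h$-principles for isotropic and isosymplectic immersions and embeddings; see also Eliashberg and Mishachev \cite{ElMi}. In large codimension these produce approximations of a given map in the $C^0$ topology. They give no control on higher derivatives near its singular points.

Givental \cite{Give1,Give2} studied the problem in the $C^\infty$ topology, for isotropic maps with $\dim W=2k$. He showed that the {\it open Whitney umbrella\/} $(x,y)\mapsto(x,y^2,\frac23y^3,xy)$ persists under isotropic perturbations. He conjectured that maps having only such points and transverse double points are dense among isotropic maps from a surface to $\R^4$.

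Ishikawa \cite{Ishi1,Ishi2} determined the generic singularities when $\dim W=2k$, for every $k$, within the class of isotropic maps whose differential has corank at most one. See Ishikawa and Janeczko \cite{IsJa} for invariants of isotropic surface germs. In corank one the equation can be integrated explicitly, which is not so in higher corank.

Our aim is to solve the density problem at the other end of the range of dimensions, where one expects a generic map to have no singularities at all. We put no restriction on the corank, and we allow $\rd f$ to vanish to infinite order. We know of no earlier $C^\infty$ density theorem in this generality for $k\ge2$, however large the target. The following three theorems summarize \S\ref{s3} and \S\ref{s4}.

\begin{thm}
\label{t11}
For each $k\ge1$ there is an integer $N(k)$, given in \eqref{e31} and of size $\exp O(k^2\log k)$, with the following property. Let $M$ be a closed $k$-manifold, $(W,\omega)$ a symplectic manifold of dimension $2n$ with $n\ge N(k)$, and $f:M\to W$ any smooth map. Let $\mathcal U$ be a neighbourhood of $f$ in the $C^\infty$ topology. Then:
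\begin{itemize}
\item[{\bf(a)}] $\mathcal U$ contains an embedding $g$ with $g^*\omega=f^*\omega$.
\item[{\bf(b)}] Every closed $2$-form which is cohomologous to $f^*\omega$, and sufficiently $C^\infty$-close to it, equals $g^*\omega$ for an embedding $g\in\mathcal U$.
\end{itemize}
\end{thm}

A map $(q,p,z):M\to\R^n\times\R^n\times\R$ is called {\it horizontal\/} if $\rd z=p\cdot\rd q$. These are the integral maps of the standard contact structure, or equivalently the horizontal maps to the Heisenberg group.

\begin{thm}
\label{t12}
Let $M$ be a closed $k$-manifold and $n\ge N(k)$. Then isotropic embeddings are $C^\infty$-dense among isotropic maps from $M$ to any symplectic $2n$-manifold. For any real analytic structure on $M$, real analytic horizontal embeddings are $C^\infty$-dense among smooth horizontal maps $M\to\R^{2n+1}$.
\end{thm}

\begin{thm}
\label{t13}
Suppose $k\ge128$ and $2\le2n\le2^{\lfloor k/64\rfloor}$. Then there is a polynomial map $f:\R^k\to\R^{2n}$ such that every smooth map $g$ on the unit ball which is sufficiently $C^\infty$-close to $f$, and satisfies $g^*\omega=f^*\omega$, has $\rd g\vert_0=0$.
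\end{thm}

Thus Theorem \ref{t11}(a) would be false with any polynomial in place of $N(k)$. Our results do not settle Givental's conjecture itself, where $k=n=2$. Also, the maps in Theorem \ref{t13} are not isotropic, and we do not know the least bound on $n$ for which Theorem \ref{t12} holds.

The main work is in \S\ref{s2}, which treats polynomial maps. The form $p\cdot\rd q$ is unchanged if we add to $p$ a syzygy of the 1-jet of $q$, or to $q$ a syzygy of the 1-jet of $p$. We make these two moves alternately. Each move shrinks the locus where the map may be singular by a large factor, as measured by a Hilbert function. So a polynomial map of degree $B$ becomes an immersion after $O(\log B)$ moves. A perturbation of size $\eta$ then bounds the differential below by a multiple of $\eta^A$, where $A$ is a {\it small power\/} of $B$. This is strong enough to absorb the error made in replacing a smooth map by its Taylor polynomials of degree $B$.

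Several ingredients have a history. We divide polynomials using Skoda's theorem \cite{Skod}, as Brownawell \cite{Brow} did for the Nullstellensatz. Lemma \ref{l24} is a quantitative transversality statement of the kind due to Yomdin \cite{Yomd}. Perturbing on small cells sorted into finitely many colours follows Donaldson \cite{Dona}. Finding a nondegenerate approximate solution and then correcting it is the strategy of Nash \cite{Nash}. The alternation of moves is analogous to reduction by linkage, as in Peskine and Szpiro \cite{PeSz}.
\medskip

\noindent{\bf Conventions and notation.} Manifolds and maps are $C^\infty$, and `closed' means compact without boundary. Points of $\R^{2n}$ are written $(q,p)$, and $\lambda=p\cdot\rd q=\sum_jp_j\,\rd q_j$ and $\omega=\rd\lambda$. For $h=(q,p):U\to\R^{2n}$ with $U\subseteq\R^k$ open, we put
\[
\sigma(h)(x)=\min\bigl\{|\rd q\vert_x(\zeta)|:\zeta\in\R^k,\ |\zeta|=1\bigr\}.
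\]
So $\sigma(h)>0$ means that $q$ alone is an immersion. We measure $C^j$ norms of maps to $W$ using a fixed embedding of $W$ in a Euclidean space.

\section{Polynomial maps with a given Liouville form}
\label{s2}

Section \ref{s21} collects two tools, and \S\ref{s22} uses them to study maps which are immersions away from the base locus of a linear system. The main result of the section, Theorem \ref{t27}, is stated in \S\ref{s23} and proved in \S\ref{s24}. Throughout we fix $k\ge1$ and set
\begin{equation}
\begin{gathered}
b=4k+5,\qquad c=(k+1)(k+3),\\
\ell=2b(k+1)4^kc^{k(k+3)}+2,\qquad m=b\ell.
\end{gathered}
\label{e21}
\end{equation}

\subsection{Skoda's theorem, and semialgebraic sets}
\label{s21}

The next result is \cite[Th.~1]{Skod}, with zero weight and parameter $\alpha=(d+1)/d$.

\begin{thm}[Skoda]
\label{t21}
Let $\Omega$ be the open unit ball in $\C^d$, and let $g=(g_1,\ldots,g_s)$ be holomorphic on $\Omega$ and not identically zero, with $s>d$. Suppose $F$ is holomorphic on $\Omega$ and $\int_\Omega|F|^2|g|^{-2d-4}<\infty$. Then $F=\sum_ig_iF_i$ for holomorphic functions $F_i$ satisfying
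\[
\int_\Omega{\textstyle\sum_i}|F_i|^2\,|g|^{-2d-2}\le(d+1)\int_\Omega|F|^2\,|g|^{-2d-4}.
\]
\end{thm}

We also use the facts that a projection of a semialgebraic set is semialgebraic, and has no larger dimension \cite[\S2.2, \S2.8]{BCR}, together with the following lemma.

\begin{lem}
\label{l22}
Let $Z\subseteq\R^a\times\R^s$ be semialgebraic. Then there exists $\rho>0$ such that, whenever a fibre $Z_y\subseteq\R^s$ has empty interior, some $t\in\R^s$ with $|t|\le1$ lies at distance at least $\rho$ from $Z_y$.
\end{lem}

\begin{proof}
Describe $Z$ by sign conditions on finitely many polynomials $P_i(y,t)$. Given $y$, let $P$ be the product of those $P_i(y,\cdot)$ which are not identically zero. Membership of $Z_y$ is locally constant on $\{P\ne0\}$, so $Z_y\subseteq\{P=0\}$. Let $t$ maximize $|P|$ on the closed unit ball. The degree of $P$ is bounded independently of $y$. So by equivalence of norms, $|\nabla P|\le C|P(t)|$ on the ball of radius 2, with $C\ge1$ independent of $y$. Hence $P$ has no zero within distance $\rho=1/(2C)$ of $t$.
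\end{proof}

\subsection{Regularity relative to a linear system}
\label{s22}

\begin{dfn}
\label{d23}
Write $S_D$ for the space of real homogeneous polynomials of degree $D\ge1$ in $x_0,\ldots,x_k$. Give it the Euclidean norm $\|\cdot\|$ in which the monomials are orthonormal. Write $\nabla F=(\partial_0F,\ldots,\partial_kF)$, and let $\Sph$ be the unit sphere in $\C^{k+1}$. For a subspace $E\subseteq S_D$ with orthonormal basis $(e_a)$, and for $x\in\C^{k+1}$, put
\[
|E|(x)=\bigl({\textstyle\sum_a}|e_a(x)|^2\bigr)^{1/2}.
\]
For $\delta>0$, we call $h=(h_1,\ldots,h_b)\in S_{D+1}^b$ {\it $(E,\delta)$-regular\/} if
\[
|\partial_\xi h(x)|\ge\delta\,|E|(x)^2\qquad\text{for all $x,\xi\in\Sph$.}
\]
The condition involves complex points, although the polynomials are real. It holds for every $h$ when $E=0$.
\end{dfn}

It is essential below that all constants are independent of $E$.

\begin{lem}
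\label{l24}
There is $C=C(k,D)$ such that for every $E\subseteq S_D$, $h\in S_{D+1}^b$ and $\tau>0$, we can choose $e_{ji}\in E$ with $\|e_{ji}\|\le\tau$ for which $\bigl(h_j+\sum_{i=0}^kx_ie_{ji}\bigr)_{j=1}^b$ is $(E,\tau/C)$-regular.
\end{lem}

\begin{proof}
Replacing $h$ by $h/\tau$, we may take $\tau=1$. We may also suppose $E\ne0$. Put $s=(k+1)\dim E$. Write $e=(e_a)$ for an orthonormal basis of $E$, regarded as a vector-valued function, and define
\[
w(x,\xi)=\bigl(\partial_\xi(x_ie_a)(x)\bigr)_{i,a}=x\otimes\partial_\xi e(x)+\xi\otimes e(x)\in\C^s.
\]
For $x,\xi\in\Sph$, write $\xi=\alpha x+\xi'$ with $\xi'$ Hermitian orthogonal to $x$. By Euler's identity,
\[
w=x\otimes\bigl((D+1)\alpha e+\partial_{\xi'}e\bigr)+\xi'\otimes e,
\]
and the two terms are orthogonal. Therefore $|\xi'||e|\le|w|$ and $|\alpha||e|\le|w|+C|\xi'|$. Since $|e|\le C$ and $|\alpha|+|\xi'|\ge1$, we obtain
\begin{equation}
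|E|(x)^2\le C\,|w(x,\xi)|\qquad\text{for all $x,\xi\in\Sph$.}
\label{e22}
\end{equation}

For a real $b\times s$ matrix $t$, put $h^t_j=h_j+\sum_{i,a}t_{j,ia}x_ie_a$, so that $\partial_\xi h^t(x)=\partial_\xi h(x)+tw(x,\xi)$. Let $Z$ be the set of $t$ for which there exist $x,\xi\in\C^{k+1}$ with
\[
\re w(x,\xi)\ne0\qquad\text{and}\qquad\re\partial_\xi h^t(x)=0.
\]
For fixed $(x,\xi)$ these conditions define either the empty set or an affine subspace of codimension $b$. The pairs $(x,\xi)$ form a space of real dimension $4k+4<b$, so $Z$ has empty interior. Also $Z$ varies in a semialgebraic family, parametrized by the coefficients of $h$ and of the $e_a$. By Lemma \ref{l22} there is a $t$ with $|t|\le1$ at distance at least $\rho=\rho(k,D)$ from $Z$.

Suppose $x,\xi\in\Sph$ and $w\ne0$. Multiplying $\xi$ by $\sqrt{-1}$ if necessary, we can assume $|\re w|\ge\frac12|w|$. Put $y=\re\partial_\xi h^t(x)$. The matrix $t-y(\re w)^T/|\re w|^2$ lies in $Z$, so $|y|\ge\rho\,|\re w|$. Hence $|\partial_\xi h^t(x)|\ge\frac12\rho\,|w|$. The lemma follows from \eqref{e22}, with $e_{ji}=\sum_at_{j,ia}e_a$.
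\end{proof}

The next lemma says that taking a power of a linear system multiplies its codimension by a factor independent of the degree.

\begin{lem}
\label{l25}
There is $C=C(k,D)$ such that for every $E\subseteq S_D$ of codimension $\nu$, there is a subspace $T\subseteq S_{2cD}$ of codimension at most $(4c)^k\nu$ with
\[
|F(x)|\le C\,\|F\|\,|E|(x)^{2c}\qquad\text{for all $F\in T$ and $x\in\C^{k+1}$.}
\]
\end{lem}

\begin{proof}
Let $\mu_E:E^{\otimes2c}\to S_{2cD}$ be the multiplication map. Fix a monomial order, and call a monomial of degree $D$ {\it missing\/} if it is not the leading monomial of an element of $E$. There are exactly $\nu$ missing monomials.

Given a monomial $x^\gamma$ of degree $2cD$, list its variables in order, with multiplicity, and deal them cyclically into $2c$ piles. This writes $x^\gamma$ as a product of $2c$ monomials $x^\alpha$ of degree $D$, each satisfying $|2c\alpha_i-\gamma_i|<2c$ for all $i$. If none of them is missing, then $x^\gamma$ is the leading monomial of an element of the image of $\mu_E$. A given $\alpha$ occurs for at most $(4c)^k$ values of $\gamma$, because $\gamma$ is determined by $\gamma_1,\ldots,\gamma_k$. Thus $\mu_E$ has rank at least $s=\dim S_{2cD}-(4c)^k\nu$.

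If $s\le0$, take $T=0$. Otherwise, the $s^{\rm th}$ largest singular value of $\mu_E$ is a positive continuous function of $E$ on a compact Grassmannian, and so is bounded below. Let $T$ be spanned by left singular vectors for the $s$ largest singular values. Each $F\in T$ equals $\mu_E(t)$ for a tensor $t$ of norm at most $C\|F\|$. The required inequality now follows from Cauchy--Schwarz.
\end{proof}

\begin{prop}
\label{p26}
Suppose $h\in S_{D+1}^b$ is $(E,\delta)$-regular, with $\|h\|\le R$ and $\codim E=\nu$. Put $D'=(2c-1)D$. Then there is a subspace $T'\subseteq S_{2cD}^{k+1}$, of codimension at most $(k+1)(4c)^k\nu$, such that every $G\in T'$ may be written
\[
G={\textstyle\sum_{j=1}^b}\,v_j\nabla h_j\qquad\text{with $v_j\in S_{D'}$ and $\|v_j\|\le C\delta^{-c}\|G\|$,}
\]
where $C=C(k,D,R)$.
\end{prop}

\begin{proof}
Take $T'=T^{k+1}$, with $T$ as in Lemma \ref{l25}. If $E=0$ then $T=0$, so suppose $E\ne0$. Let $g=(g_I)$ be the family of maximal minors of the $b\times(k+1)$ Jacobian matrix of $h$. There are more than $k+1$ of them, and they have degree $(k+1)D$. By regularity and the Cauchy--Binet formula, $|g|\ge(\delta|E|^2)^{k+1}$ on $\Sph$. As $c=(k+1)(k+3)$, every $F\in T$ satisfies
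\begin{equation}
|F|\le C\delta^{-c}\,\|F\|\,|g|^{k+3}
\label{e23}
\end{equation}
on $\Sph$. The two sides are homogeneous of degrees $2cD$ and $cD$, so \eqref{e23} holds on the unit ball $\Omega\subset\C^{k+1}$ too.

Apply Theorem \ref{t21} with $d=k+1$. Since $|g|\le C$ on $\Omega$, this gives $F=\sum_Ig_IF_I$ with $\|F_I\|_{L^2(\Omega)}\le C\delta^{-c}\|F\|$. Replace each $F_I$ by its homogeneous part of degree $(2c-k-1)D$, which does not increase the $L^2$ norm. Then take real parts of the coefficients. The identity $F=\sum_Ig_IF_I$ survives, and $\|F_I\|\le C\delta^{-c}\|F\|$.

By Cramer's rule, the product of $g_I$ with a standard basis vector of $\R^{k+1}$ is a combination of the $\nabla h_j$, with coefficients in $S_{kD}$ of bounded norm. Substituting proves the result when $G$ has only one nonzero component. The general case follows by adding.
\end{proof}

\subsection{The main result}
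\label{s23}

Write $Q=[-\frac12,\frac12]^k$ and $Q^+=[-\frac34,\frac34]^k$. The point of the next theorem is that the exponent $A$ is much smaller than the degree $B$.

\begin{thm}
\label{t27}
Let $J\ge2$ be even, and put $A=c^J$ and $B=A^{k+2}$. Let $P:\R^k\to\R^{2m}$ be a polynomial map of degree at most $B$, whose coefficients are at most $R$ in absolute value. Then for each $\eta\in(0,1]$ there is a smooth map $u:\R^k\to\R^{2m}$, supported in $Q^+$, such that:
\begin{itemize}
\item[{\bf(i)}] $\|u\|_{C^j}\le C_j\eta$ for all $j\ge0$;
\item[{\bf(ii)}] $(P+u)^*\lambda=P^*\lambda$; and
\item[{\bf(iii)}] $\sigma(P+u)\ge\eta^A/C$ on $Q$.
\end{itemize}
Here $C$ depends only on $k,J,R$, and $C_j$ only on $j,k,J,R$.
\end{thm}

\subsection{Proof of Theorem \ref{t27}}
\label{s24}

Divide $\{1,\ldots,m\}$ into $\ell$ {\it blocks\/} of size $b$. For an $m$-tuple $q$ and a block $I$, write $q_I$ for the corresponding $b$-tuple. By \eqref{e21},
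\begin{equation}
\theta:=\frac{2b(k+1)(4c)^k}{\ell-1}<c^{-k(k+2)}.
\label{e24}
\end{equation}
We first describe a single move.

\begin{prop}
\label{p28}
Let $q\in S_{D+1}^m$ with $\|q\|\le R$. Suppose $q_I$ is $(E,\delta)$-regular for some block $I$, where $\delta\le1$. Put $D'=(2c-1)D$, and let $p\in S_{D'+1}^m$ and $\eta>0$ be arbitrary. Then there exist $v\in S_{D'+1}^m$, a block $I'$ and a subspace $E'\subseteq S_{D'}$, such that
\[
\|v\|\le C\eta,\qquad{\textstyle\sum_{j=1}^m}\,v_j\nabla q_j=0,\qquad\codim E'\le\theta\codim E,
\]
and $(p+v)_{I'}$ is $(E',\eta\delta^c/C)$-regular. Here $C=C(k,D,R)$.
\end{prop}

\begin{proof}
Put $\nu'=(k+1)(4c)^k\codim E$, and let $T'$ be given by Proposition \ref{p26} for $h=q_I$. Inside the Euclidean space $H=\bigoplus_{j\notin I}S_{D'}$, consider
\[
Y=\bigl\{y\in H:{\textstyle\sum_{j\notin I}}\,y_j\nabla q_j\in T'\bigr\}.
\]
This subspace has codimension at most $\nu'$. By Proposition \ref{p26}, each $y\in Y$ extends to some $s\in S_{D'}^m$ with $\sum_js_j\nabla q_j=0$ and $\|s\|\le C\delta^{-c}\|y\|$.

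Let $\Pi$ be the orthogonal projection of $H$ onto $Y^\perp$. Its trace is at most $\nu'$. So there is a block $I'\ne I$ for which the compression $\Pi'$ of $\Pi$ to $H'=\bigoplus_{j\in I'}S_{D'}$ has trace at most $\nu'/(\ell-1)$. Let $H''\subseteq H'$ be spanned by the eigenvectors of $\Pi'$ with eigenvalue at most $\frac12$. As $\Pi'$ is positive semidefinite, $H''$ has codimension at most $2\nu'/(\ell-1)$ in $H'$. For $z\in H''$, the vector
\[
(1-\Pi)\bigl(1-\Pi'\vert_{H''}\bigr)^{-1}z
\]
lies in $Y$, has $I'$ component $z$, and has norm at most $2\|z\|$.

For $e\in S_{D'}$ and $j\in I'$, write $e[j]\in H'$ for the tuple with $e$ in position $j$ and zero elsewhere. Define
\[
E'=\bigl\{e\in S_{D'}:e[j]\in H''\text{ for all $j\in I'$}\bigr\}.
\]
Then $\codim E'\le2b\nu'/(\ell-1)=\theta\codim E$. We have shown that for all $e\in E'$ and $j\in I'$ there is a syzygy $s(j,e)\in S_{D'}^m$ of $\nabla q_1,\ldots,\nabla q_m$ with
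\[
s(j,e)_{I'}=e[j]\qquad\text{and}\qquad\|s(j,e)\|\le C\delta^{-c}\|e\|.
\]
Now apply Lemma \ref{l24} to $E'$, $h=p_{I'}$ and $\tau=\eta\delta^c$, to get elements $e_{ji}\in E'$. Then $v=\sum_{j\in I'}\sum_{i=0}^kx_i\,s(j,e_{ji})$ has all the stated properties.
\end{proof}

We now prove Theorem \ref{t27}. Identify $\R^k$ with $\{x_0=1\}$, and hence polynomials of degree at most $D$ with elements of $S_D$. By Euler's identity, the relation $\sum_jv_j\nabla q_j=0$ implies
\begin{equation}
v\cdot\rd q=0\qquad\text{and}\qquad v\cdot q=0\qquad\text{on $\R^k$.}
\label{e25}
\end{equation}

Start with $P_0=P=(q,p)$, $D_0=B-1$, $E_0=0$ and $\delta_0=1$. Every block of $q$ is $(E_0,\delta_0)$-regular. Apply Proposition \ref{p28} a total of $J$ times, exchanging the roles of $q$ and $p$ after each step. At each step the tuple being modified is first homogenized to the required degree. We obtain polynomial maps $P_i=P_{i-1}+V_i$ for $i=1,\ldots,J$, subspaces $E_i\subseteq S_{D_i}$ with $D_i=(2c-1)^iD_0$, and numbers $\delta_i$, with these properties:
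\begin{itemize}
\item $\|V_i\|\le C\eta$, and $V_i$ changes only $p$ for $i$ odd, and only $q$ for $i$ even;
\item some block of the tuple changed at step $i$ is $(E_i,\delta_i)$-regular; and
\item $\codim E_i\le\theta\codim E_{i-1}$ and $\delta_i=\eta\delta_{i-1}^c/C\le1$.
\end{itemize}
All the constants depend only on $k,J,R$.

We have $\codim E_0=\binom{B-1+k}{k}\le B^k=c^{Jk(k+2)}$. So \eqref{e24} gives $\codim E_J<1$, that is, $E_J=S_{D_J}$. Hence $|E_J|$ is bounded below on $\Sph$. Also $\delta_J\ge\eta^A/C$, since $1+c+\cdots+c^{J-1}\le c^J=A$. As $J$ is even, the final regular block belongs to $q$. Taking $x_0=1$ and $\xi_0=0$, and using homogeneity, we deduce that
\begin{equation}
\sigma(P_J)\ge\eta^A/C\qquad\text{on $\R^k$.}
\label{e26}
\end{equation}

It remains to cut off. Choose cubes $Q^+=Q_0\supset Q_1\supset\cdots\supset Q_J=Q$, each in the interior of the previous one. Choose smooth functions $\chi_i$, supported in $Q_{i-1}$ and equal to 1 near $Q_i$. Put $h_0=P$ and $h_i=h_{i-1}+\chi_iV_i$. By induction $h_i=P_i$ near $Q_i$, so $h_{i-1}=P_{i-1}$ near the support of $\chi_i$.

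Write $P_{i-1}=(q,p)$. If $i$ is odd then $V_i=(0,v)$, and
\[
h_i^*\lambda-h_{i-1}^*\lambda=\chi_i\,v\cdot\rd q=0
\]
by \eqref{e25}. If $i$ is even then $V_i=(v,0)$, and
\[
h_i^*\lambda-h_{i-1}^*\lambda=p\cdot\rd(\chi_iv)=\rd(\chi_i\,v\cdot p)-\chi_i\,v\cdot\rd p=0,
\]
by \eqref{e25} with $p$ in place of $q$. Thus $u=h_J-P$ satisfies (i) and (ii), and (iii) follows from \eqref{e26}. \qed

\section{Smooth maps to symplectic manifolds}
\label{s3}

In \S\ref{s31} we apply Theorem \ref{t27} to Taylor polynomials on a fine grid. Our main result, Theorem \ref{t33}, is stated in \S\ref{s32}, where we deduce Theorems \ref{t11} and \ref{t12} from it. It is proved in \S\ref{s33}. With $m$ as in \eqref{e21}, define
\begin{equation}
N(k)=2^km.
\label{e31}
\end{equation}

\subsection{Perturbing in a Darboux chart}
\label{s31}

\begin{dfn}
\label{d31}
We consider families of smooth maps $h$ depending on a small parameter $\ep>0$, which we omit from the notation. No continuity in $\ep$ is required, and all $O(\cdot)$ estimates are as $\ep\to0$. For an integer $i\ge0$, we say that $h$ has {\it scale $i$\/} if $\|h\|_{C^j}=O(\ep^{-ij})$ on compact sets, for every $j\ge0$. By the chain rule this property does not depend on the choice of coordinates, so long as the images stay in compact subsets of the charts.
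\end{dfn}

\begin{prop}
\label{p32}
Suppose $n\ge N(k)$, and let $J,A,B$ be as in Theorem \ref{t27}. Let $i,e\ge1$ be integers with $eA\le B$. Let $K$ be a compact subset of an open set $U\subseteq\R^k$, and $h:U\to\R^{2n}$ a family of scale $i-1$. Then for small $\ep$ there are maps $u:U\to\R^{2n}$, supported in a fixed compact subset of $U$, such that for all $j\ge0$:
\begin{itemize}
\item[{\bf(i)}] $\|u\|_{C^j}=O(\ep^{e-ij})$;
\item[{\bf(ii)}] $\|(h+u)^*\lambda-h^*\lambda\|_{C^j}=O(\ep^{B-i(j+1)})$; and
\item[{\bf(iii)}] $\sigma(h+u)\ge\ep^{eA}$ on $K$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $2^k$ disjoint groups of $m$ coordinate pairs $(q_j,p_j)$, indexed by $\Z^k/2\Z^k$. Consider the points $a\in\Z^k$ for which $\ep^i(a+Q)$ meets $K$. For small $\ep$, the larger cubes $\ep^i(a+Q^+)$ lie in a fixed compact subset of $U$. Two such cubes are disjoint if their indices are distinct and congruent modulo 2.

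For each such $a$, let $h_a(y)\in\R^{2m}$ consist of the components of $h(\ep^i(a+y))$ in the group indexed by $a$ modulo 2. On $Q^+$, the derivatives of $h_a$ of order $j$ are $O(\ep^j)$, uniformly in $a$. Let $P_a$ be the Taylor polynomial of $h_a$ of degree $B$ at 0. Then $P_a$ has bounded coefficients, and
\begin{equation}
\|h_a-P_a\|_{C^j(Q^+)}=O(\ep^{B+1})\qquad\text{for every $j\ge0$.}
\label{e32}
\end{equation}
Let $u_a$ be given by Theorem \ref{t27} for $P_a$ and $\eta=\ep^e$. Define $u(x)=\sum_au_a(\ep^{-i}x-a)$, where each term is placed in the group of coordinates indexed by $a$ modulo 2. Terms in the same group have disjoint supports. This gives (i).

Write $u_a=(u',u'')$ and $h_a-P_a=(\rho',\rho'')$. By Theorem \ref{t27}(ii) and the bilinearity of $p\cdot\rd q$,
\[
(h_a+u_a)^*\lambda-h_a^*\lambda=u''\cdot\rd\rho'+\rho''\cdot\rd u'.
\]
By \eqref{e32} this is $O(\ep^{B+1})$ in every $C^j$ norm in the variable $y$. Returning to the variable $x$ and adding over the groups gives (ii).

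Finally, on $\ep^i(a+Q)$ we have
\[
\sigma(h+u)\ge\ep^{-i}\bigl(\ep^{eA}/C-O(\ep^{B+1})\bigr),
\]
by Theorem \ref{t27}(iii) and \eqref{e32}. Since $eA\le B$ and $i\ge1$, this is at least $\ep^{eA}$ for small $\ep$. These cubes cover $K$, so (iii) holds.
\end{proof}

\subsection{The main result}
\label{s32}

\begin{thm}
\label{t33}
Let $M$ be a closed $k$-manifold, $(W,\omega)$ a symplectic $2n$-manifold with $n\ge N(k)$, and $f:M\to W$ a smooth map. Let $r\ge1$, and let $\mathcal U$ be a $C^r$-open neighbourhood of $f$. Then there exists $\kappa>0$ such that for every smooth $1$-form $\alpha$ on $M$ with $\|\alpha\|_{C^{r+k+1}}\le\kappa$, there is a smooth embedding $g\in\mathcal U$ with
\[
g^*\omega=f^*\omega+\rd\alpha.
\]
If $W=\R^{2n}$, we can also arrange that $g^*\lambda=f^*\lambda+\alpha$, and that $q\circ g:M\to\R^n$ is an immersion.
\end{thm}

Taking $\alpha=0$ gives Theorem \ref{t11}(a), and hence the first part of Theorem \ref{t12}. By Hodge theory, the map $\rd$ from 1-forms to exact 2-forms has a linear right inverse which is continuous in the $C^\infty$ topology. So Theorem \ref{t11}(b) also follows. In particular:

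\begin{cor}
\label{c34}
For $M,W$ as in Theorem \ref{t33}, the map $f\mapsto f^*\omega$, from any homotopy class of smooth maps $M\to W$ to the closed $2$-forms in the corresponding cohomology class, is open in the $C^\infty$ topologies.
\end{cor}

The next corollary is the second part of Theorem \ref{t12}.

\begin{cor}
\label{c35}
Let $M$ be a closed real analytic $k$-manifold, and $n\ge N(k)$. Then every smooth horizontal map $(q,p,z):M\to\R^{2n+1}$ is a $C^\infty$ limit of real analytic horizontal embeddings.
\end{cor}

\begin{proof}
By the last part of Theorem \ref{t33} with $\alpha=0$, we may perturb $(q,p)$, keeping $z$ fixed and the map horizontal, until $q$ is an immersion. Real analytic functions are $C^\infty$-dense on $M$, by Grauert \cite{Grau}, and $n>2k$. So by Whitney's theorem there are real analytic maps $(q_i,p_i,z_i)$ converging to $(q,p,z)$, with each $q_i$ an embedding.

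Let $w_i:M\to\R^n$ be the unique map which is tangent to $q_i$ and satisfies $w_i\cdot\rd q_i=\rd z_i-p_i\cdot\rd q_i$. It is real analytic. As the limit $q$ is an immersion, $w_i\to0$ in $C^\infty$. Then $(q_i,p_i+w_i,z_i)$ are the required embeddings.
\end{proof}

\subsection{Proof of Theorem \ref{t33}}
\label{s33}

Put $L=k+1$. Choose a triangulation of $M$ so fine that each closed star in its barycentric subdivision lies in a coordinate chart, and is mapped by $f$ into a Darboux chart of $W$. For $i=1,\ldots,L$, let $U_i$ be the union of the open stars of the barycentres of the $(i-1)$-simplices. These stars are disjoint, and we fix source and target charts for each of them. If $W=\R^{2n}$ we always use the standard target chart.

Choose compact sets $K_i\subset U_i$ whose interiors cover $M$. For maps $C^0$-close to $f$, write $\sigma_i$ for the function $\sigma$ computed in the chosen charts on $U_i$.
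\smallskip

\noindent{\bf Step 1: an approximate solution.} Let $J$ be a large even integer, and $A=c^J$, $B=A^{L+1}$ as in Theorem \ref{t27}. Define
\[
e_i=(r+1)L(2A)^{i-1}\quad\text{for $i=1,\ldots,L$,}\qquad e=e_LA=(r+1)L\,2^{L-1}A^L.
\]
Then
\begin{equation}
B/e\longrightarrow\infty\qquad\text{as $J\to\infty$.}
\label{e33}
\end{equation}
In particular we may assume $e\le B$. We shall fix $J$ in Step 2, and only then let $\ep\to0$.

The constant family $f_0=f$ has scale 0. Suppose $f_{i-1}$ has been constructed, has scale $i-1$, and tends to $f$ in $C^r$. Apply Proposition \ref{p32} on each component of $U_i$, with the part of $K_i$ lying there and the exponent $e_i$. Call the resulting family $f_i$. By part (i) it has scale $i$. It also tends to $f$ in $C^r$, since $e_i>ir$.

By part (iii), $\sigma_i(f_i)\ge\ep^{e_iA}$ on $K_i$. For $i'>i$, the $C^1$ distance from $f_{i'-1}$ to $f_{i'}$ is $O(\ep^{e_{i'}-L})$. Here $e_{i'}-L\ge2e_iA-L>e_iA$. So the later perturbations do not destroy the bound on $K_i$, and for small $\ep$ the map $g_0=f_L$ satisfies
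\begin{equation}
\sigma_i(g_0)\ge\tfrac12\ep^e\qquad\text{on $K_i$, for $i=1,\ldots,L$.}
\label{e34}
\end{equation}
Adding the compactly supported 1-forms in part (ii), we get a 1-form $\beta$ on $M$ with
\begin{equation}
g_0^*\omega=f^*\omega+\rd\beta,\qquad\|\beta\|_{C^j}=O(\ep^{B-L(j+1)}).
\label{e35}
\end{equation}
If $W=\R^{2n}$ then $g_0^*\lambda=f^*\lambda+\beta$.
\smallskip

\noindent{\bf Step 2: removing the error.} Put $s=r+L$. Suppose $\|\alpha\|_{C^s}\le\ep^B$, and set $\gamma=\alpha-\beta$. Choose a partition of unity $\psi_1,\ldots,\psi_L$ with $\psi_i$ supported in the interior of $K_i$.

We define $g_1,\ldots,g_L$ in turn. In the charts on $U_i$ write $g_{i-1}=(q,p)$, and regard $\rd q$ as an $n\times k$ matrix and $\gamma$ as a column vector. Put
\begin{equation}
g_i=(q,p+w),\qquad w=\rd q\,\bigl(\rd q^T\rd q\bigr)^{-1}\psi_i\gamma,
\label{e36}
\end{equation}
and let $g_i=g_{i-1}$ outside $K_i$. Then $w\cdot\rd q=\psi_i\gamma$, and so $g_i^*\omega=g_{i-1}^*\omega+\rd(\psi_i\gamma)$ exactly.

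To see that this makes sense, assume inductively that
\begin{equation}
\|g_{i-1}\|_{C^{s+2-i}}=O(\ep^{-L(s+1)}),\qquad\sigma_j(g_{i-1})\ge\tfrac14\ep^e\ \text{ on $K_j$ for all $j$.}
\label{e37}
\end{equation}
For $i=1$ this follows from \eqref{e34}, as $g_0$ has scale $L$. Each derivative of $w$ of order at most $s+1-i$ is linear in the derivatives of $\psi_i\gamma$ of order at most $s$. Its coefficients are polynomials in $\det(\rd q^T\rd q)^{-1}$ and the derivatives of $q$ of order at most $s+2-i$, with degrees bounded in terms of $k$ and $r$. Hence \eqref{e35} and \eqref{e37} give
\[
\|g_i-g_{i-1}\|_{C^{s+1-i}}=O(\ep^{B-\Lambda e}),
\]
uniformly in $\alpha$, where $\Lambda$ depends only on $k$ and $r$, and {\it not on $J$}.

By \eqref{e33} we can now fix $J$ with $B>(\Lambda+1)e$. Then $g_i-g_0$ is $o(\ep^e)$ in $C^{s+1-i}$. So for small $\ep$ the perturbations stay within the charts, and \eqref{e34} shows that \eqref{e37} holds with $i+1$ in place of $i$.

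Thus $g_L^*\omega=f^*\omega+\rd\alpha$. Since $s+1-L=r+1$, we have $g_L\to f$ in $C^r$ as $\ep\to0$, uniformly in $\alpha$. Fix $\ep$ so small that $g_L\in\mathcal U$, and put $\kappa=\ep^B$. We have $\sigma_i(g_L)>0$ on $K_i$ for all $i$, so $g_L$ is an immersion. If $W=\R^{2n}$ then $g_L^*\lambda=f^*\lambda+\alpha$, and $q\circ g_L$ is an immersion.
\smallskip

\noindent{\bf Step 3: removing double points.} As $g_L$ is an immersion, the diagonal in $M\times M$ has an open neighbourhood $\Delta$ such that $g(x)\ne g(y)$ whenever $(x,y)\in\Delta$, $x\ne y$, and $g$ is $C^1$-close to $g_L$.

Cover the complement of $\Delta$ by finitely many products $K\times K'$ of compact sets. We can choose them so that $K$ has a compact neighbourhood $K^+$, disjoint from $K'$ and contained in the part of some $K_i$ lying in one chart, on which $k$ of the components of $q\circ g_L$ have independent differentials. This last condition also holds for all maps $C^1$-close to $g_L$.

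Consider one such product, and a map $g$ close to $g_L$. Write $g=(q,p)$ on $K^+$, and number the coordinates so that $\rd q_1,\ldots,\rd q_k$ are independent. For $t\in\R^{n-k}$ there is a unique map $w_t:K^+\to\R^n$ whose last $n-k$ components equal $t$, and which satisfies $w_t\cdot\rd q=0$. Let $\chi$ be supported in the interior of $K^+$ and equal to 1 on $K$. For small $t$, the map $g_t=(q,p+\chi w_t)$ induces the same forms as $g$.

If $g_t(x)=g_t(y)$ with $x\in K$ and $y\in K'$, then $g(y)$ lies in the target chart, and $t$ consists of the last $n-k$ components of $p(g(y))-p(g(x))$. Such $t$ form a set of measure zero, since $2k<n-k$. So there are arbitrarily small $t$ with $g_t(K)\cap g_t(K')=\emptyset$, and this condition persists under further small perturbations.

Treating the finitely many products in turn gives an injective immersion $g\in\mathcal U$, which is the required embedding. \qed

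\section{Singular points which cannot be removed}
\label{s4}

We now prove Theorem \ref{t13}. In \S\ref{s41} we construct monomial maps with no infinitesimal deformations of lower degree. In \S\ref{s42} we pass from infinitesimal to actual deformations. Throughout, $k\ge128$, $d=\lfloor k/64\rfloor$ and $2\le2n\le2^d$.

\subsection{Monomial maps from codes}
\label{s41}

The first lemma is the standard greedy construction of a code, due to Gilbert \cite{Gilb}.

\begin{lem}
\label{l41}
There are subsets $A_1,\ldots,A_{2n}$ of $\{1,\ldots,k\}$, each of size $d$, with $|A_i\cap A_j|\le d/3$ for $i\ne j$.
\end{lem}

\begin{proof}
Take $d$ disjoint subsets of size 64, and consider the $64^d$ sets formed by choosing one element from each. A given one of these sets meets at most $2^d\,64^{2d/3}=32^d$ of them in more than $d/3$ elements. So by choosing greedily we can find $64^d/32^d=2^d$ sets with the required property.
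\end{proof}

Let $\alpha_j\in\{0,1\}^k$ be the indicator vector of $A_j$. Define a homogeneous map of degree $d$ by
\begin{equation}
f=(x^{\alpha_1},\ldots,x^{\alpha_{2n}}):\R^k\longrightarrow\R^{2n}.
\label{e41}
\end{equation}

\begin{lem}
\label{l42}
Suppose $a_1,\ldots,a_{2n}$ are homogeneous polynomials of degree $i$, where $1\le i<d$, and $\sum_j\rd a_j\wedge\rd x^{\alpha_j}=0$. Then all the $a_j$ are zero.
\end{lem}

\begin{proof}
The equation splits according to the $\Z^k$-grading. So we may assume that there is $\gamma\in\Z_{\ge0}^k$ with $|\gamma|=d+i$ and $a_j=t_jx^{\gamma-\alpha_j}$, where $t_j=0$ unless $\alpha_j\le\gamma$ coordinatewise. In the frame $\rd x_1/x_1,\ldots,\rd x_k/x_k$, the equation reads
\[
\gamma\wedge{\textstyle\sum_j}\,t_j\alpha_j=0.
\]
Any three of the $A_j$ have a union of size at least $2d>|\gamma|$. So at most two of the $t_j$ are nonzero.

If some $t_j$ is nonzero, then $\sum_jt_j\alpha_j\ne0$, so $\gamma=s\alpha_j+s'\alpha_{j'}$ for some $j'\ne j$ and $s,s'\in\R$. Looking at one coordinate in $A_j\setminus A_{j'}$ and one in $A_{j'}\setminus A_j$ shows that $s,s'\in\Z$. But then $d$ divides $|\gamma|=d+i$, a contradiction.
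\end{proof}

\subsection{The main result}
\label{s42}

Since $d\ge2$, the next theorem implies Theorem \ref{t13}.

\begin{thm}
\label{t43}
Let $f$ be as in \eqref{e41}. Suppose $g$ is a smooth map from the closed unit ball in $\R^k$ to $\R^{2n}$, which is sufficiently $C^d$-close to $f$ and satisfies $g^*\omega=f^*\omega$. Then all derivatives of $g$ of orders $1,\ldots,d-1$ vanish at $0$.
\end{thm}

\begin{proof}
Suppose not, and take a sequence of counterexamples $g$ converging to $f$ in $C^d$. Write $g^{(i)}$ for the Taylor term of $g$ of degree $i$ at 0, and put
\[
t=\max_{1\le i<d}\|g^{(i)}\|^{1/(d-i)},\qquad\tilde g(x)=t^{-d}\bigl(g(tx)-g(0)\bigr).
\]
Then $t>0$, and $t\to0$ along the sequence. As $f$ is homogeneous, $\tilde g^*\omega=f^*\omega$.

The derivatives of $\tilde g$ of order $d$ converge uniformly on the unit ball to those of $f$. The Taylor terms of $\tilde g$ of degrees $1,\ldots,d-1$ have norm at most 1, and at least one has norm 1. So a subsequence of the $\tilde g$ converges in $C^d$ to $f+u$, where $u$ is a nonzero polynomial map of degree less than $d$ with $u(0)=0$. In the limit, $(f+u)^*\omega=f^*\omega$.

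Let $i$ be the degree of $u$. Take the part of this identity of weight $d+i$, where $x_j$ and $\rd x_j$ have weight 1. The terms quadratic in $u$ have weight at most $2i<d+i$, and do not contribute. What remains is $\sum_j\rd a_j\wedge\rd x^{\alpha_j}=0$, where up to sign and order the $a_j$ are the components of the degree $i$ part of $u$. This contradicts Lemma \ref{l42}.
\end{proof}

\begin{rem}
\label{r44}
Multiplying \eqref{e41} by a cutoff function transplants the example to any closed $k$-manifold. So for $k\ge128$, the least threshold for which Theorem \ref{t11}(a) is true is greater than $2^{\lfloor k/64\rfloor-1}$, and at most $\exp O(k^2\log k)$. We have not tried to optimize either bound.
\end{rem}

\end{document}
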